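\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SpinCover}{\widetilde{\mathrm{Spin}}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Orth}{\mathrm{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\proofcase}[1]{\smallskip\noindent\textbf{#1.}}

\begin{document}

\begin{abstract}
Let $\widetilde G$ be the nonlinear double cover of a real spin group of type $B_n$, with $n$ even. Crofts proved a character multiplicity duality for the genuine representations of these groups at half-integral infinitesimal character. We give a short proof of his theorem. Working in the defining representation, we label each genuine parameter by an involution in the Weyl group and at most one sign, which is read off from a canonical element of a Clifford algebra. The duality negates the involution and keeps the sign.
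\end{abstract}

\title{A Short Proof of Vogan Duality for $\SpinCover(p,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Duality for Linear Groups}
The model for our subject is the inversion formula of Kazhdan and Lusztig \cite{KL}. Consider the matrix expressing irreducible highest weight modules in terms of Verma modules. Up to signs, its inverse is its own transpose, reindexed by the longest element of the Weyl group.

Vogan \cite{IC4} found the corresponding statement for linear real reductive groups, where two groups are involved. If $M$ expresses irreducible modules in terms of standard modules and $m=M^{-1}$, then
\begin{equation}
\label{eqIntro}
M(\gamma,\delta)=\pm\, m(\Psi\delta,\Psi\gamma)
\end{equation}
for a bijection $\Psi$ from a block of the first group to a block of the second. His method is to construct a bijection compatible with cross actions and Cayley transforms. These operations control the Kazhdan-Lusztig-Vogan (KLV) algorithm \cite{LV}, \cite{IC3}, which computes $M$.

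\subsection{Duality for Nonlinear Groups}
Renard and Trapa extended the KLV algorithm to nonlinear double covers \cite{RT3} and proved (\ref{eqIntro}) for the metaplectic group \cite{RT1}. Adams and Trapa treated the simply laced groups \cite{AT}. Crofts \cite{Cr} proved (\ref{eqIntro}) for the groups $\SpinCover(p,q)$ of type $B_n$ with $n$ even. This last result is Theorem \ref{thmMain} below, and we know of no other proof of it.

The difficulty in type $B$ is that a parameter is not determined by its central character and its involution $\theta$ in the Weyl group. Some involutions carry two parameters, and these must be matched consistently with the two parameters over $-\theta$. Crofts first computes the component groups of the Cartan subgroups, the fibers of $K$-orbits over involutions, and the gradings of real and imaginary roots. He then builds a list of Cartan subgroups containing a common element and uses it to attach a ``principal class'' to each member of a pair. Showing that this class is well defined takes a case analysis over the real Weyl group.

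\subsection{Overview}
We keep three ideas from \cite{Cr}: the map $\Psi$ covers $\theta\mapsto-\theta$; pairs are separated by a lift of $\mathrm{diag}(-1,\ldots,-1,1)$; and the resulting sign is corrected by counting negated coordinates. The simplification comes from choosing no representative Cartan subgroups. We regard a parameter as a family of weight lines in the defining representation, together with a representation of its stabilizer. The lift then has a formula, (\ref{eqZeta}), which is equivariant under conjugation, so the sign is automatically well defined. Short Cayley transforms are handled by counting to three. No real Weyl group or parity condition has to be computed.

Section \ref{secPrelim} states the theorem and the two general results we assume, the Langlands classification and the KLV algorithm. Both are also assumed in \cite{Cr}. We use no result of \cite{Cr} and no other duality theorem.

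Section \ref{secInv} contains two lemmas on signed permutations. Section \ref{secTriples} labels the genuine parameters. The normal form used there is the classical one behind the description of $K$-orbits by clans \cite{MO}.

Section \ref{secDuality} defines $\Psi$ and proves the theorem. The passage from $\Psi$ to multiplicities follows the method of \cite{KL} and \cite[Section 13]{IC4}, and we give it in full.

\subsection{Future Directions}
Even rank is needed only to know that $\theta$ and $-\theta$ have the same parity (Lemma \ref{lemDualInv}). In odd rank, $\theta\mapsto-\theta$ exchanges fibers of sizes one and two. Crofts notes that disconnected groups enter in that case. It would be natural to try the argument below with Pin groups, but we do not do so here.

\section{Preliminaries}
\label{secPrelim}

\subsection{Notation}
\label{ssNotation}
Fix an even integer $n\ge2$ and an \emph{ordered} pair $(p,q)$ of nonnegative integers with $p+q=2n+1$. Let $V=V_+\oplus V_-$ be a real quadratic space, the orthogonal sum of a positive definite space of dimension $p$ and a negative definite space of dimension $q$. Let $\Theta$ act by $\pm1$ on $V_\pm$. In the Clifford algebra of $V_+$ we take $x^2=(x,x)$, and $\Spin(V_+)$ consists of the elements $\pm x_1\cdots x_{2k}$, where $k\ge0$ and the $x_i$ are unit vectors.

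\begin{definition}
Let $G=G(p,q)$ be the double cover of $\SO_0(V)$ with maximal compact subgroup
\[
K=\Spin(V_+)\times\SO(V_-).
\]
A representation is \emph{genuine} if $-1\in\Spin(V_+)$ acts by $-1$.
\end{definition}

The order of $(p,q)$ records a central character. Indeed, for $p,q\ge2$ the nonlinear double cover $\SpinCover(p,q)$ has maximal compact subgroup $\Spin(p)\times\Spin(q)$ and center $\{\pm1\}\times\{\pm1\}$. The kernel of its map to $\Spin(p,q)$ is generated by $(-1,-1)$, so a genuine central character is nontrivial on exactly one factor. Thus the representations of $\SpinCover(p,q)$ with one genuine central character are the genuine representations of $G(p,q)$, and those with the other are the genuine representations of $G(q,p)$. For $\min(p,q)\le1$, the convention of \cite{Cr} is that $\SpinCover(p,q)=\Spin(p,q)$ and both central characters count as genuine. The same statement then holds.

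Write $e_1,\ldots,e_n$ for the standard basis of $\C^n$, and set $e_{-i}=-e_i$ and $e_0=0$. The Weyl group $W$ of type $B_n$ permutes the indices $-n,\ldots,n$ by $we_i=e_{wi}$. The root lattice is $\Z^n$. The simple roots are the long roots $\alpha_i=e_i-e_{i+1}$ for $1\le i<n$ and the short root $\alpha_n=e_n$. Their reflections are $s_1,\ldots,s_n$.

As in \cite{Cr}, infinitesimal characters are nonsingular. A \emph{half-integral} one is an element $\kappa\in(\frac12\Z)^n$ with $\kappa_1>\cdots>\kappa_n>0$. Put
\[
c_i=c_{-i}=(-1)^{2\kappa_i},\qquad c(\kappa)=c_1+\cdots+c_n.
\]
The root $\alpha_n$ is always integral for $\kappa$. For $i<n$, the root $\alpha_i$ is integral exactly when $c_i=c_{i+1}$.

\subsection{The Langlands Classification}
A \emph{genuine triple} at $\kappa$ is a triple $(\h,\phi,\Gamma)$ of the following kind. First, $\h$ is a $\Theta$-stable Cartan subalgebra of $\mathfrak{so}(V)$, with centralizer $H_c$ in $K$. Second, $\phi\in\h_\C^*$ is conjugate to $\kappa$. Third, $\Gamma$ is an irreducible genuine representation of $H_c$ whose differential is the scalar given by restricting
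\begin{equation}
\label{eqDiff}
\phi+\rho_{\mathrm{im}}-2\rho_{\mathrm{cpt}}.
\end{equation}
Here $\rho_{\mathrm{im}}$ and $\rho_{\mathrm{cpt}}$ are the half sums of the $\phi$-positive imaginary and compact imaginary roots. A \emph{genuine parameter} is a $K$-conjugacy class of genuine triples.

Each genuine parameter $\gamma$ has a standard module $\mathrm{std}(\gamma)$ and an irreducible module $\mathrm{irr}(\gamma)$. Each family is a basis of the Grothendieck group of genuine Harish-Chandra modules with infinitesimal character $\kappa$ (see \cite[Section 6]{RT3}). We define inverse matrices $M$ and $m$ by
\[
\mathrm{irr}(\delta)=\sum_\gamma M(\gamma,\delta)\,\mathrm{std}(\gamma),\qquad
\mathrm{std}(\delta)=\sum_\gamma m(\gamma,\delta)\,\mathrm{irr}(\gamma).
\]

Conjugating $\phi$ to $\kappa$ identifies $\h_\C^*$ with $\C^n$ and turns the action of $\Theta$ into an involution $\theta\in W$. We say that $\gamma$ lies in the \emph{fiber over} $(\kappa,\theta)$. A root $\alpha$ is imaginary if $\theta\alpha=\alpha$, real if $\theta\alpha=-\alpha$, and complex otherwise. The \emph{length} of $\gamma$ is the integer
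\[
\ell(\gamma)=\ell(\theta)=\tfrac12\,\#\{\alpha>0\mid\theta\alpha<0\}+\tfrac12\dim\ker(\theta+1).
\]

\subsection{Character Multiplicity Duality}
Fix a half-integral infinitesimal character $\lambda$ and set
\[
p^\vee=q+c(\lambda),\qquad q^\vee=p-c(\lambda).
\]

\begin{theorem}
\label{thmMain}
Let $n$ be even, and suppose the set $\cB$ of genuine parameters for $G(p,q)$ at $\lambda$ is nonempty. Then $p^\vee,q^\vee\ge0$. Let $G^\vee=G(p^\vee,q^\vee)$ if $p,q,p^\vee,q^\vee$ are all positive, and let $G^\vee=G$ otherwise. There is a bijection $\Psi$ from $\cB$ to the set $\cB'$ of genuine parameters for $G^\vee$ at $\lambda$ such that
\[
M(\gamma,\delta)=(-1)^{\ell(\delta)-\ell(\gamma)}\,m(\Psi\delta,\Psi\gamma)\qquad(\gamma,\delta\in\cB).
\]
\end{theorem}

By Section \ref{ssNotation}, this covers every group $\SpinCover(p,q)$ of even rank and every genuine central character. It is therefore the main theorem of \cite{Cr} (Theorem 2.4.2 in the arXiv version). When one of the four integers vanishes, we will see that $M$ is an identity matrix.

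\subsection{Cross Actions and Cayley Transforms}
\label{ssOperations}
We recall two standard operations \cite{IC1}, \cite[Section 8.3]{VGr}, \cite[Section 4]{RT3}. Choose a set $\cF$ of half-integral infinitesimal characters, containing $\lambda$, with one member in each class of $W\lambda$ modulo $\Z^n$. Note that $c(\kappa)=c(\lambda)$ for $\kappa\in\cF$. Let $\cP$ be the set of genuine parameters for $G$ with infinitesimal character in $\cF$.

Let $\alpha$ be a simple root with reflection $s$, and let $\gamma=(\h,\phi,\Gamma)\in\cP$ lie over $(\kappa,\theta)$. Write $\kappa^s$ for the member of $\cF$ congruent to $s\kappa$, and put
\[
\mu=\mu(\kappa,s)=s\kappa^s-\kappa\in\Z^n.
\]
The \emph{cross action} is
\[
s\times\gamma=(\h,\ \phi+\mu,\ \Gamma\otimes e^{\mu+k\alpha}).
\]
The integer $k$ accounts for the change in $\rho_{\mathrm{im}}-2\rho_{\mathrm{cpt}}$, and it is zero unless $\alpha$ is imaginary. The parameter $s\times\gamma$ lies over $(\kappa^s,s\theta s)$, and $s\times(s\times\gamma)=\gamma$. If $\alpha$ is complex, the length goes up by one when $\theta\alpha>0$ and down by one when $\theta\alpha<0$.

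Suppose $\alpha$ is noncompact imaginary. An element of the rank one subgroup of $\SO(V_\C)$ attached to $\alpha$ carries $(\h_\C,\phi)$ to a pair $(\h^\alpha_\C,\phi^\alpha)$ with involution $s\theta$. Let $H_c^\alpha$ be the centralizer of $\h^\alpha$ in $K$. The \emph{Cayley transform} $\mathcal C^\alpha(\gamma)$ consists of the one or two parameters $(\h^\alpha,\phi^\alpha,\Gamma')$ such that $\Gamma'$ contains $\Gamma$ on restriction to $H_c\cap H_c^\alpha$. They lie over $(\kappa,s\theta)$ and have length $\ell(\gamma)+1$.

\subsection{The KLV Algorithm}
Let $\cM$ be the free $\Z[u,u^{-1}]$-module on $\cP$, and write $\overline f(u)=f(u^{-1})$. The next theorem is the algorithm of \cite[Part I]{RT3} (see especially Section 6 and Definition 9.4 there), which extends \cite{LV} and \cite{IC3}. We have grouped the formulas by the subsets of $\cP$ on which they act. Like \cite{Cr}, we translate by the root lattice rather than the weight lattice, so that the central character stays fixed.

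\begin{theorem}[Lusztig-Vogan, Vogan, Renard-Trapa]
\label{thmKLV}
For each simple root $\alpha$, with reflection $s$, the set $\cP$ is a disjoint union of \emph{$\alpha$-strings} of the kinds below. Define a linear operator $T=T_s$ on $\cM$ by the accompanying formulas, in which $\{i,j\}=\{1,2\}$.

\smallskip\noindent
Strings on which $\alpha$ is integral:
\begin{itemize}
\item[(a)] $\{\gamma\}$, with $\alpha$ compact imaginary: $T\gamma=u\gamma$.
\item[(b)] $\{\delta\}$, with $\alpha$ real and $\delta$ in no Cayley transform by $\alpha$: $T\delta=-\delta$.
\item[(c)] $\{\gamma,\delta\}$, with $\alpha$ complex and $\delta=s\times\gamma$ the longer element:
\[
T\gamma=\delta,\qquad T\delta=u\gamma+(u-1)\delta.
\]
\item[(d)] $\{\gamma_1,\gamma_2,\delta\}$, with $\mathcal C^\alpha(\gamma_i)=\{\delta\}$:
\[
T\gamma_i=\gamma_j+\delta,\qquad T\delta=(u-1)(\gamma_1+\gamma_2)+(u-2)\delta.
\]
\item[(e)] $\{\gamma,\delta_1,\delta_2\}$, with $\mathcal C^\alpha(\gamma)=\{\delta_1,\delta_2\}$:
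\[
T\gamma=\gamma+\delta_1+\delta_2,\qquad T\delta_i=(u-1)(\gamma+\delta_i)-\delta_j.
\]
\end{itemize}
Strings on which $\alpha$ is not integral:
\begin{itemize}
\item[(f)] $\{\gamma,\delta\}$, with $\alpha$ complex and $\delta=s\times\gamma$ the longer element:
\[
T\gamma=\delta,\qquad T\delta=u\gamma.
\]
\item[(g)] $\{\gamma_1,\gamma_2,\delta_1,\delta_2\}$, with $\mathcal C^\alpha(\gamma_i)=\{\delta_i\}$, $s\times\gamma_i=\gamma_j$, $s\times\delta_i=\delta_j$:
\[
T\gamma_i=\gamma_j+\delta_j,\qquad T\delta_i=(u-1)\gamma_j-\delta_j.
\]
\end{itemize}
On each string $T^2=\tau T+u$, where $\tau=u-1$ if $\alpha$ is integral and $\tau=0$ if not. Moreover:
\begin{enumerate}
\item There is an additive map $D:\cM\to\cM$ such that $D(fx)=\overline fD(x)$ for $f\in\Z[u,u^{-1}]$, $DT_s=T_s^{-1}D$ for every simple $s$, and $D\delta-u^{-\ell(\delta)}\delta$ is a combination of parameters shorter than $\delta$.
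\item For each $\delta\in\cP$ there is an element $C_\delta=\sum_\gamma P_{\gamma,\delta}\,\gamma$, supported at the infinitesimal character of $\delta$, with $DC_\delta=u^{-\ell(\delta)}C_\delta$. Here $P_{\gamma,\delta}\in\Z[u]$, $P_{\delta,\delta}=1$, and $\deg P_{\gamma,\delta}<\frac12(\ell(\delta)-\ell(\gamma))$ for $\gamma\ne\delta$.
\item $M(\gamma,\delta)=(-1)^{\ell(\delta)-\ell(\gamma)}P_{\gamma,\delta}(1)$.
\end{enumerate}
\end{theorem}

In kinds (c)--(g) we call the $\gamma$'s the \emph{lower} elements and the $\delta$'s the \emph{upper} elements.

\begin{remark}
Kinds (a)--(e) are the usual formulas for linear groups. Kinds (f) and (g) describe translation across a nonintegral wall, normalized so that $T^2=u$. In (g) this equivalence sends $\gamma_i$ to $\gamma_j+\delta_j$ and $\gamma_i+\delta_i$ to $u\gamma_j$, as it does for the double cover of $\mathrm{SL}(2,\mathbb R)$. If $\min(p,q)\le1$, then $G$ is linear and (g) does not occur.
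\end{remark}

\section{Involutions in $W$}
\label{secInv}

\subsection{Admissible Involutions}
Fix $\kappa\in\cF$ and $\theta\in W$ with $\theta^2=1$. Call an index $i\in\{1,\ldots,n\}$ imaginary, real, or complex according to the type of the root $e_i$.

\begin{definition}
\label{defAdmissible}
Let $d(\theta)$ be the sum of the $c_i$ over the imaginary indices. We call $\theta$, or the pair $(\kappa,\theta)$, \emph{admissible} for $(p,q)$ if
\[
c_{\theta i}=-c_i\ \text{ for every complex index } i,\qquad\text{and}\qquad |p-q-2d(\theta)|=1.
\]
For $w\in W$ let $N(w)=\#\{i>0\mid wi<0\}$. We call $w$ \emph{even} or \emph{odd} according to the parity of $N(w)$. A parameter has the parity of its involution.
\end{definition}

Multiplication on either side by a long simple reflection preserves $N$, while multiplication by $s_n$ changes it by one. Complex indices contribute to $N(\theta)$ in pairs, so $\theta$ is even exactly when it has an even number of real indices.

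\begin{lemma}
\label{lemDualInv}
The involution $\theta$ is admissible for $(p,q)$ if and only if $-\theta$ is admissible for $(p^\vee,q^\vee)$. The two have the same parity, and
\[
\ell(\theta)+\ell(-\theta)=\ell_0,\qquad\text{where }\ell_0=\tfrac12n(n+1).
\]
\end{lemma}

\begin{proof}
The condition on complex indices is the same for $\theta$ and $-\theta$. When it holds, these indices cancel in the sum $c(\kappa)$, so $d(\theta)+d(-\theta)=c(\lambda)$. Hence
\[
p^\vee-q^\vee-2d(-\theta)=-\bigl(p-q-2d(\theta)\bigr).
\]
Next, $N(\theta)+N(-\theta)=n$ is even. The last formula holds because there are $n^2$ positive roots and the rank is $n$.
\end{proof}

\subsection{Terminal Involutions}
Call an admissible pair $(\kappa,\theta)$ \emph{terminal} if every simple root $\alpha$ with $\theta\alpha<0$ is real and integral. Our inductions on length will stop at these pairs. Write $|p^\vee-q^\vee|=2r_0+1$.

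\begin{lemma}
\label{lemTerminal}
Let $(\kappa,\theta)$ be terminal. Then $\theta$ negates the last $r$ coordinates and fixes the others, where $r\in\{r_0,r_0+1\}$. In particular $\ell(\theta)=\frac12r(r+1)$. If $r=r_0+1$, then $s_n\theta$ is admissible.
\end{lemma}

\begin{proof}
Let $J$ be the set of simple roots that $\theta$ makes negative, and let $w_J$ be the longest element of its Weyl group. Since $\theta=-1$ on the span of $J$, the element $\theta w_J$ sends $J$ to positive roots. For a simple root $\beta\notin J$, the root $\theta\beta$ is positive and outside the span of $J$. It is congruent to $\theta w_J\beta$ modulo this span, so $\theta w_J\beta$ is positive too. Thus $\theta=w_J$.

If $J$ had a component not containing $\alpha_n$, then $\theta$ would interchange two indices joined by a chain of integral long simple roots. These indices have the same $c_i$, contrary to admissibility. So $J$ consists of the last $r$ simple roots for some $r\ge0$. Then $\theta$ has the stated form, and $c_i$ is constant on the last $r$ indices. This gives $d(-\theta)=\pm r$, and Lemma \ref{lemDualInv} forces $r\in\{r_0,r_0+1\}$.

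If $r=r_0+1$, then $d(-\theta)$ has the sign of $p^\vee-q^\vee$. Passing to $s_n\theta$ moves it one step toward zero, which preserves the condition $|p^\vee-q^\vee-2d(-\theta)|=1$.
\end{proof}

\section{Genuine Triples}
\label{secTriples}

\subsection{The Fiber Over an Involution}
\label{ssFiber}
A pair $(\h,\phi)$ over $(\kappa,\theta)$ decomposes $V_\C$ into lines $L_{-n},\ldots,L_n$, where $L_i$ has weight $e_i$. We call $L=(L_i)$ its \emph{frame}. Given $\kappa$, the frame determines the pair. Weights are imaginary on the compact part of $\h$ and real on the split part, so
\[
\Theta L_i=L_{\theta i},\qquad \Theta\overline{L_i}=L_{-i}.
\]
When $\theta i=i$, including $i=0$, let $\sigma_i=\sigma_{-i}$ be the sign by which $\Theta$ acts on $L_i$.

The Hermitian form $(x,\Theta\overline y)$ is positive definite. Choose unit vectors $v_i\in L_i$ with
\[
\Theta\overline{v_i}=v_{-i}\ \text{ for all } i,\qquad \Theta v_i=v_{\theta i}\ \text{ if }\theta i\ne i.
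\]
To do so, choose one vector for each orbit of $\{\pm1,\pm\theta\}$ on the indices, taking it real for a real index and fixed by $x\mapsto\Theta\overline x$ for the index $0$. The relations then define the other vectors. In this basis $(v_i,v_{-j})$ is $1$ for $i=j$ and $0$ otherwise.

The matrices of the form, of $\Theta$, and of complex conjugation now depend only on $(\theta,\sigma)$. So the frames with given $(\theta,\sigma)$ form a single orbit of $\Orth(V_+)\times\Orth(V_-)$. Conversely, for any $(\theta,\sigma)$ these matrices define a real quadratic space with a frame. It is isomorphic to $V$ exactly when the trace of $\Theta$ is $p-q$, that is, when
\begin{equation}
\label{eqTrace}
p-q=\sigma_0+2\sum_{i\ \mathrm{imaginary}}\sigma_i.
\end{equation}

\begin{proposition}
\label{propFiber}
The fiber over $(\kappa,\theta)$ is nonempty if and only if $\theta$ is admissible. Its members have $\sigma_i=c_i$ for every imaginary index $i$. If $p,q>0$, a nonempty fiber has two elements when $\theta$ is even and one when $\theta$ is odd.
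\end{proposition}

\begin{proof}
Let $r$ be the number of real indices. The stabilizer of a frame in $\Orth(V_+)\times\Orth(V_-)$ consists of the maps $v_i\mapsto t_iv_i$ with $|t_i|=1$, $t_{-i}=t_i^{-1}$, and $t_{\theta i}=t_i$. It is therefore a product
\[
S\times\{\pm1\}^r\times\{\pm1\}
\]
of a torus $S$, a sign for each real index, and a sign for the index $0$. A sign at a real index has determinant $-1$ on both $V_+$ and $V_-$. The sign at $0$ has determinant $-1$ on just one of them.

It follows that $H_c=\widetilde S E$, where $\widetilde S$ is the preimage of $S$ and $E$ is the preimage of the even sign changes at the real indices. The group $\widetilde S$ is generated by $-1$ and the identity component of $H_c$. It is central, because commutators in $H_c$ lie in $\{\pm1\}$, and it meets $E$ in $\{\pm1\}$. So to give $\Gamma$ is to give a genuine character of $\widetilde S$ with differential (\ref{eqDiff}) and an irreducible genuine representation of $E$.

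The torus $S$ is a direct product of circles. An imaginary index $i$ gives a circle with cocharacter $e_i$, which rotates one plane in $V_{\sigma_i}$. A pair $\{i,|\theta i|\}$ of complex indices gives a circle with cocharacter $e_i+e_{\theta i}$, which rotates one plane in each of $V_+$ and $V_-$. One turn of a circle lifts to a path from $1$ to $-1$ in $K$ if the circle moves $V_+$, and to a loop otherwise. Hence the required character exists, and is then unique, exactly when (\ref{eqDiff}) takes values in $\Z+\frac12$ on the circles that move $V_+$ and in $\Z$ on the others.

The imaginary roots form a system of type $B$ on the imaginary indices, together with orthogonal factors $\{\pm(e_i+e_{\theta i})\}$ for complex $i$. So $\rho_{\mathrm{im}}-2\rho_{\mathrm{cpt}}$ takes values in $\Z+\frac12$ on circles of the first sort and in $\Z$ on circles of the second. The condition thus becomes $\sigma_i=c_i$ for imaginary $i$ and $c_{\theta i}=-c_i$ for complex $i$. Together with (\ref{eqTrace}), this proves the first two assertions and shows that $(\kappa,\theta)$ determines $\sigma$.

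Now let $p,q>0$. The stabilizer meets all four components of $\Orth(V_+)\times\Orth(V_-)$ if $r>0$, and two of them if $r=0$. Our frames therefore form one $K$-orbit if $r>0$ and two if $r=0$. For each real index $i$, take a unit vector $x_i\in V_+\cap(L_i+L_{-i})$. Then $E$ is isomorphic to the group of even products of the $x_i$ and their negatives. Its genuine representations are the modules for the even part of the complex Clifford algebra on $r$ generators. This algebra has two simple modules if $r$ is even and positive, and one otherwise. Multiplying the two counts finishes the proof.
\end{proof}

\subsection{The Sign of an Even Parameter}
Assume $p,q>0$. Any two of the bases in Section \ref{ssFiber} differ by an element of $\Orth(V_\C)$, so
\[
v_0\wedge(v_1\wedge v_{-1})\wedge\cdots\wedge(v_n\wedge v_{-n})
\]
takes only two values $\pm\Omega$. Fix $\Omega$, and always choose the sign of $v_0$ so that the product equals $\Omega$. Each $v_i\wedge v_{-i}$ depends only on the frame, and hence so does $v_0=v_0(L)$. We have
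\begin{equation}
\label{eqV}
v_0(gL)=g\,v_0(L)\qquad\text{when $g\in\SO(V_\C)$ and $gL$ is a frame.}
\end{equation}
Renumbering the lines by a long simple reflection preserves $v_0$. Renumbering them by $s_n$ negates it.

Let $\omega$ be the Clifford product of a fixed orthonormal basis of $V_+$. Then $\omega^2=\pm1$, and we fix $\iota\in\C$ with $\iota^2=\omega^2$. The element $\omega$ anticommutes with $V_+$ if $p$ is even and commutes with $V_+$ if $p$ is odd.

Let $L$ be a frame with $\theta$ even, and let $z$ act by $1$ on $L_0$ and by $-1$ on the other lines. It is the product of an element of $S$ and an even number of signs at real indices, so it has determinant $1$ on both $V_+$ and $V_-$. Therefore $L_0$ lies in $(V_+)_\C$ exactly when $p$ is odd, and in that case $v_0$ is a unit vector of $V_+$. Thus
\begin{equation}
\label{eqZeta}
\zeta(L)=\begin{cases}(\omega,\ z|_{V_-}) & p\text{ even},\\ (\omega v_0,\ z|_{V_-}) & p\text{ odd}\end{cases}
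\end{equation}
is a lift of $z$ to $H_c$, with square $\omega^2$.

An element $g=(g_+,g_-)$ of $\Orth(V_+)\times\Orth(V_-)$ acts on $K$, through the Clifford algebra on the first factor and by conjugation on the second. It multiplies $\omega$ by $\det g_+$. If $\det g=1$, then (\ref{eqV}) gives
\begin{equation}
\label{eqEquivariant}
g(\zeta(L))=(\det g_+)\,\zeta(gL).
\end{equation}
In particular $k\zeta(L)k^{-1}=\zeta(kL)$ for $k\in K$. So $\zeta(L)$ is central in $H_c$, and the following sign depends only on the $K$-conjugacy class of a triple.

\begin{definition}
Let $\gamma=(\h,\phi,\Gamma)$ be an even parameter with frame $L$ and involution $\theta$. Its \emph{sign} $\varepsilon(\gamma)=\pm1$ is defined by
\[
\Gamma(\zeta(L))=\varepsilon(\gamma)\,(-1)^{pN(\theta)/2}\,\iota .
\]
\end{definition}

The point of the next proposition is that its formulas do not involve $p$ or $q$. For $\nu\in\Z^n$ write $|\nu|=\nu_1+\cdots+\nu_n$.

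\begin{proposition}
\label{propSign}
Let $\gamma$ be an even parameter over $(\kappa,\theta)$, and let $\alpha$ be a simple root with reflection $s$.
\begin{enumerate}
\item The two parameters over $(\kappa,\theta)$ have opposite signs.
\item If $\alpha$ is long and noncompact imaginary, then $\varepsilon(\delta)=\varepsilon(\gamma)$ for $\delta\in\mathcal C^\alpha(\gamma)$.
\item If $\alpha$ is long or complex, then $\varepsilon(s\times\gamma)=(-1)^{|\mu(\kappa,s)|}\,\varepsilon(\gamma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Transport $\gamma$ by an element $g$ with $\det g_+=\det g_-=-1$. The result lies in the same fiber, and it has the opposite sign by (\ref{eqEquivariant}).

(2) The rank one subgroup of a long root acts trivially on $L_0$. By (\ref{eqV}), the frames of $\gamma$ and $\delta$ have the same $v_0$, and hence the same $\zeta$. This element lies in $H_c\cap H_c^\alpha$, so it acts by the same scalar in both parameters. Finally, $N(s\theta)=N(\theta)$.

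(3) The frame of $s\times\gamma$ is $L$ renumbered by $s$, so $z$ is unchanged. We have $e^\nu(z)=(-1)^{|\nu|}$ for $\nu\in\Z^n$. Either $\alpha$ is long or the integer $k$ of Section \ref{ssOperations} is zero, so $e^{\mu+k\alpha}(z)=(-1)^{|\mu|}$. If $\alpha$ is long, then $\zeta$ and $N$ are unchanged, and we are done. If $\alpha=\alpha_n$ is complex, then $v_0$ changes sign, so $\zeta$ is multiplied by $(-1)^p$. Also $N(s\theta s)=N(\theta)\pm2$, which contributes a second factor $(-1)^p$. The two factors cancel.
\end{proof}

\section{Duality}
\label{secDuality}

Until the proof of Theorem \ref{thmMain}, assume that $p,q,p^\vee,q^\vee$ are all positive. Form $\cP^\vee$ and $\cM^\vee$ for $G^\vee=G(p^\vee,q^\vee)$, using the same family $\cF$. The roles of the two groups are symmetric, since $(p^{\vee\vee},q^{\vee\vee})=(p,q)$.

\subsection{Definition of $\Psi$}

\begin{definition}
For $\gamma\in\cP$ over $(\kappa,\theta)$, let $\Psi\gamma\in\cP^\vee$ be the only parameter over $(\kappa,-\theta)$ if $\theta$ is odd, and the one with sign $\varepsilon(\gamma)$ if $\theta$ is even.
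\end{definition}

By Lemma \ref{lemDualInv} and Propositions \ref{propFiber} and \ref{propSign}(1), the map $\Psi:\cP\to\cP^\vee$ is a bijection. It preserves parity and infinitesimal character, and $\ell(\Psi\gamma)=\ell_0-\ell(\gamma)$.

\begin{proposition}
\label{propStrings}
The map $\Psi$ carries $\alpha$-strings to $\alpha$-strings. It exchanges kinds \textup{(a)} and \textup{(b)}, and kinds \textup{(d)} and \textup{(e)}. It preserves kinds \textup{(c)}, \textup{(f)}, and \textup{(g)}, and on kind \textup{(g)} it respects the cross action and the Cayley pairs $\{\gamma_i,\delta_i\}$. All parameters in one fiber lie in $\alpha$-strings of the same kind.
\end{proposition}

\begin{proof}
Consider a parameter over $(\kappa,\theta)$. Passing to $-\theta$ exchanges real and imaginary roots. By Lemma \ref{lemDualInv}, the parameter and its image fall under the same one of the following cases.

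\proofcase{Case I} Suppose $\alpha$ is complex. Both strings have kind (c) or both have kind (f), according to the integrality of $\alpha$. The map $\Psi$ commutes with $s\times{}$ on the level of pairs $(\kappa,\theta)$, and on the level of signs by Proposition \ref{propSign}(3).

\proofcase{Case II} Suppose $\alpha$ is real or imaginary and $s\theta$ is not admissible. No parameter lies over $(\kappa,s\theta)$, so the string is a singleton. Its kind is (a) if $\alpha$ is imaginary and (b) if $\alpha$ is real.

\proofcase{Case III} Suppose $\alpha=\alpha_i$ is long, real or imaginary, and $s\theta$ is admissible. One of $\theta$ and $s\theta$ sends $i$ to $\pm(i+1)$, so $c_i\ne c_{i+1}$. Thus $\alpha$ is not integral, and both strings have kind (g). The map $\Psi$ respects cross actions and Cayley pairs on the level of pairs $(\kappa,\theta)$, and on the level of signs by Proposition \ref{propSign}(2) and (3).

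\proofcase{Case IV} Suppose $\alpha=\alpha_n$ is real or imaginary and $s\theta$ is admissible. The involutions $\theta$ and $s\theta$ have opposite parity, so their fibers contain three parameters in all. We claim that these form one string. Interchanging $\theta$ and $s\theta$ if necessary, assume that $n$ is imaginary for $\theta$. For a parameter over $\theta$, equation (\ref{eqTrace}) and Proposition \ref{propFiber} give
\[
\sigma_0+2\sigma_n=p-q-2d(s\theta)=\pm1,
\]
so $\sigma_n=-\sigma_0$. A root vector for $\alpha$ maps $L_0$ onto $L_n$, so $\alpha$ is noncompact. The string therefore has kind (d) or (e). It has three elements, which proves the claim. The same holds for $G^\vee$, so $\Psi$ matches the two strings. As it reverses length, it exchanges (d) and (e).
\end{proof}

\subsection{Invariant Pairings}
Call a $\Z[u,u^{-1}]$-bilinear map $\Phi:\cM\times\cM^\vee\to\Z[u,u^{-1}]$ \emph{invariant} if
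\[
\Phi(T_sx,T_sy)=-u\,\Phi(x,y)
\]
for all $x$, $y$ and all simple reflections $s$. Define a bilinear pairing by
\[
\pair{\gamma}{\Psi\delta}=\begin{cases}(-1)^{\ell(\gamma)}&\gamma=\delta,\\0&\gamma\ne\delta.\end{cases}
\]

\begin{lemma}
\label{lemInvariant}
The pairing $\pair{\cdot}{\cdot}$ is invariant.
\end{lemma}

\begin{proof}
By Proposition \ref{propStrings}, we may take $x$ in the span of one string and $y$ in the span of its image. It is enough to prove
\[
\pair{Tx}{y}+\pair{x}{Ty}=\tau\pair{x}{y},
\]
since we can then replace $y$ by $Ty$ and use $T^2=\tau T+u$. Take $x=\gamma$ and $y=\Psi\eta$, and let $t(\eta,\gamma)$ be the coefficient of $\eta$ in $T\gamma$.

If $\gamma$ and $\eta$ have different lengths, we need $t(\eta,\gamma)=t(\Psi\gamma,\Psi\eta)$. Both sides vanish for a Cayley pair in kind (g). Otherwise both are $1$ when $\eta$ is upper. When $\eta$ is lower, both are $u$ in kinds (c), (f) and $u-1$ in kinds (d), (e), (g).

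If the lengths are equal, we need $t(\eta,\gamma)+t(\Psi\gamma,\Psi\eta)$ to be $0$ for $\eta\ne\gamma$ and $\tau$ for $\eta=\gamma$. For $\eta\ne\gamma$ the summands are $1$ and $-1$. For $\eta=\gamma$ they are $u$ and $-1$ in kinds (a), (b), and both are $0$ in kinds (f), (g). In kinds (c), (d), (e) they are either $0$ and $u-1$, or $1$ and $u-2$.
\end{proof}

\begin{lemma}
\label{lemRigid}
Let $\Phi$ be invariant, and suppose $\Phi(\gamma,\Psi\delta)=0$ whenever $\ell(\gamma)\le\ell(\delta)$. Then $\Phi=0$.
\end{lemma}

\begin{proof}
A parameter over a nonterminal pair is upper in a string of kind (c), (f), or (g), whose lower elements have the same parity. So the least length in each parity is attained over a terminal pair. By Lemma \ref{lemTerminal}, all terminal pairs of one parity have the same length. This gives two facts.
\begin{itemize}
\item[(i)] A parameter over a terminal pair has the least length in its parity.
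\item[(ii)] A parameter that is not of least length in $\cP$ is upper in some string.
\end{itemize}
For (ii), note that a terminal pair not of least length has $r=r_0+1$. Lemma \ref{lemTerminal} then puts it in Case IV of Proposition \ref{propStrings}, with $\alpha_n$ real.

Let $R=\{x\in\cM\mid\Phi(x,\cM^\vee)=0\}$. This submodule is stable under every $T_s$, because $T_s$ is invertible on $\cM^\vee$. We first show, by induction on length, that the sum $x$ of the parameters in any fiber lies in $R$. For a fiber of least length this follows from the hypothesis. For any other fiber, choose $s$ by (ii). Summing the formula for $T_s$ on lower elements over a fiber gives
\[
T_sy=x,\qquad T_sy=x+y',\qquad\text{or}\qquad T_sy=2x+y',
\]
where $y$ and $y'$ are sums over shorter fibers. Hence $x\in R$.

Odd fibers are singletons, so every odd parameter lies in $R$. The hypothesis is symmetric in the two groups, so also $\Phi(\cM,\Psi\delta)=0$ for every odd $\delta$.

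Finally we show that each even $\gamma$ lies in $R$, again by induction on length. If its pair is not terminal, then $\gamma$ equals $T_s\eta$ or $T_s\eta-\eta'$ for shorter parameters $\eta,\eta'$, and we are done. If its pair is terminal, then by (i) each $\delta\in\cP$ is odd or satisfies $\ell(\gamma)\le\ell(\delta)$. In both cases $\Phi(\gamma,\Psi\delta)=0$.
\end{proof}

\begin{theorem}
\label{thmD}
For $x\in\cM$ and $y\in\cM^\vee$,
\[
\pair{Dx}{Dy}=u^{-\ell_0}\,\overline{\pair{x}{y}}.
\]
\end{theorem}

\begin{proof}
The map $\Phi(x,y)=\pair{x}{y}-u^{-\ell_0}\,\overline{\pair{Dx}{Dy}}$ is bilinear. It is invariant by Lemma \ref{lemInvariant} and the relation $DT_s=T_s^{-1}D$. Two parameters pair to zero unless their lengths add up to $\ell_0$. So for $\ell(\gamma)\le\ell(\delta)$, only the leading terms of $D\gamma$ and $D\Psi\delta$ can contribute to their pairing, and
\[
\pair{D\gamma}{D\Psi\delta}=u^{-\ell_0}\pair{\gamma}{\Psi\delta}.
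\]
Thus $\Phi(\gamma,\Psi\delta)=0$ for such $\gamma$ and $\delta$, and Lemma \ref{lemRigid} gives $\Phi=0$.
\end{proof}

\subsection{Character Multiplicity Duality}

\begin{proof}[Proof of Theorem \ref{thmMain}]
Since $\cB$ is nonempty, some involution is admissible. Lemma \ref{lemDualInv} then gives $|p^\vee-q^\vee|\le2n+1=p^\vee+q^\vee$, so $p^\vee,q^\vee\ge0$.

If $pq=0$, admissibility forces $|d(\theta)|=n$, that is, $\theta=1$. If $p^\vee q^\vee=0$, it likewise forces $\theta=-1$. In either case all members of $\cB$ have the same length. By Theorem \ref{thmKLV}, $M$ and $m$ are identity matrices, and we may take $\Psi$ to be the identity.

Otherwise let $\Psi$ be as above. It maps $\cB$ onto $\cB'$. For $\gamma,\delta\in\cB$, put $k=\ell(\delta)-\ell(\gamma)$ and
\[
f=\pair{C_\delta}{C_{\Psi\gamma}}=\sum_{\eta\in\cB}(-1)^{\ell(\eta)}P_{\eta,\delta}\,P_{\Psi\eta,\Psi\gamma}.
\]
Theorems \ref{thmD} and \ref{thmKLV}(2) give $f=u^k\overline f$, so the exponents occurring in $f$ are symmetric about $k/2$. If $\gamma\ne\delta$, the degree bounds make all of them less than $k/2$, and hence $f=0$. If $\gamma=\delta$, only $\eta=\gamma$ contributes, and $f=(-1)^{\ell(\gamma)}$.

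Set $u=1$, multiply by $(-1)^{\ell(\gamma)}$, and apply Theorem \ref{thmKLV}(3) to $G^\vee$. We obtain
\[
\sum_{\eta\in\cB}P_{\eta,\delta}(1)\,M(\Psi\eta,\Psi\gamma)=\begin{cases}1&\gamma=\delta,\\0&\gamma\ne\delta.\end{cases}
\]
Since $m$ is the inverse of $M$, this says
\[
m(\Psi\delta,\Psi\eta)=P_{\eta,\delta}(1)=(-1)^{\ell(\delta)-\ell(\eta)}M(\eta,\delta).\qedhere
\]
\end{proof}

\begin{example}
Take $G=G(2,3)$ and $\lambda=(\frac32,1)$. Then $c(\lambda)=0$ and $G^\vee=G(3,2)$, so duality exchanges the two genuine central characters of $\SpinCover(3,2)$. Choose $\cF=\{\lambda,\kappa\}$ with $\kappa=(2,\frac12)$. Proposition \ref{propFiber} gives nine parameters at $\lambda$, which we name as follows. Superscripts record $\varepsilon$.
\[
\begin{array}{|c|ccccc|}
\hline
(\theta1,\theta2)&(1,2)&(2,1)&(1,-2)&(-2,-1)&(-1,-2)\\
\hline
\ell(\theta)&0&1&1&2&3\\
\text{parameter}&\gamma_0^\pm&\gamma_1^\pm&\eta&\gamma_2^\pm&\gamma_3^\pm\\
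\text{image under }\Psi&\delta_3^\pm&\delta_2^\pm&\eta'&\delta_1^\pm&\delta_0^\pm\\
\hline
\end{array}
\]
Among the four numbers $|\mu|$, only $|\mu(\kappa,s_2)|$ is odd. Theorem \ref{thmKLV} and Proposition \ref{propSign} now give
\begin{align*}
C_{\gamma_3^\pm}&=\gamma_3^\pm+\gamma_2^\pm+u\,\gamma_0^\mp,\\
C_{\delta_3^\pm}&=\delta_3^\pm+\delta_2^\pm+\eta'+\delta_1^\pm+\delta_0^\pm+u\,\delta_0^\mp.
\end{align*}
The first line, including the change of superscript in its last term, agrees with the last two columns of the matrix $M$ in the example that closes the arXiv version of \cite{Cr}. The pairings
\[
\pair{C_{\gamma_3^+}}{C_{\delta_3^+}}=-1+1,\qquad \pair{C_{\gamma_3^+}}{C_{\delta_3^-}}=-u+u
\]
vanish, as the proof above requires.
\end{example}

\end{document}
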